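# A short proof of the Petersen–Wink vanishing and estimation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Petersen and Wink on the Betti numbers of manifolds with a lower bound on the sum of the lowest $n-p$ eigenvalues of the curvature operator. The algebraic part is a count of the pairs that a $p$-element set splits. The analytic part is the maximum principle for the scalar heat equation. No Sobolev inequality, Moser iteration, volume comparison or heat kernel bound is used, and all constants are explicit.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, not necessarily orientable. Let $\lambda_1\le\dots\le\lambda_{\binom n2}$ be the eigenvalues of its curvature operator.

**Theorem.** *Let $1\le p\le n/2$, let $r\in\{p,n-p\}$, and put $\sigma=\lambda_1+\dots+\lambda_{n-p}$.*

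**(a)** *If $\sigma>0$, then $b_r(M)=0$.*

**(b)** *If $\sigma\ge0$, then every harmonic $r$-form is parallel.*

**(c)** *If $\sigma\ge(n-p)\kappa$ for a constant $\kappa\le0$, and $\operatorname{diam}M\le D$, then*
$$b_r(M)\le\binom np e^{3s+s^2},\qquad\text{where } s=\sqrt{-\kappa D^2\,p(n-p)}.$$

**(d)** *If in (c) also $\kappa D^2\ge-(n2^{n+1})^{-2}$, then $b_r(M)\le\binom np$.*

Since $p(n-p)\le n^2/4$, this is the whole of the main theorem of Petersen and Wink [PW, Theorem A of the preprint]. Their unspecified constants become
$$C(n,\kappa D^2)=3+\tfrac n2\sqrt{-\kappa D^2},\qquad \varepsilon(n)=(n2^{n+1})^{-2}.$$
Under the corresponding bounds on $\lambda_1$ alone, the vanishing, rigidity and estimation statements are due to Meyer [Me], Gallot–Meyer [GM] and Gallot [Ga], respectively.

### Previous proofs

The known proofs have an algebraic half and an analytic half.

The algebraic half starts from Poor's formula [Po], which writes the Bochner curvature term of a unit $p$-form as a weighted sum of the $\lambda_\alpha$. Petersen and Wink show, by two separate tensor computations, that each weight is at most $p$ and that the weights add up to $p(n-p)$. The shortest later treatments I know are these:

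- Bettiol and Goodman [BG] obtain both facts, for all irreducible representations, from highest weight theory and the formula for the Casimir eigenvalue.
- Wink [Wi, §3] obtains the bound on the weights from a complex eigenbasis. That paper also weakens the curvature hypothesis for $p\ge3$, by a longer argument.
- Chow and Wan [CW, Lemma 2.1] compute the sum of the weights from the coordinate identity (3) below.

The analytic half is needed for (c) and (d), and is much the longer when written out. In [PW] and [Wi] it is taken from the work of P. Li [Li] and Gallot [Ga]. One first proves a Sobolev inequality whose constant is controlled by the Ricci curvature and the diameter. Kato's inequality and Moser iteration then give a sup bound for harmonic forms, and a lemma of Li turns this into a dimension bound. See [Pe, Chapters 7 and 9] and [Yu]. Other routes to such dimension bounds use heat kernel comparison [Bé] or functional inequalities [GW].

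### What is new

1. **The Sobolev inequality and the iteration are removed.** This is the main simplification. We run the heat equation from $|\omega|^2$ for a finite time and compare the solution at two points. This gives the required sup bound directly, with a constant independent of the dimension (Lemma 2).
2. **One identity gives both algebraic facts.** Identity (3) also bounds the individual weights, in one line (Lemma 1). No complexification or representation theory is needed. Degrees $p$ and $n-p$ are treated together, without Poincaré duality or an orientation cover.

Three ingredients are borrowed: the weighted sum argument of [PW], Li's dimension count, and Hamilton's gradient estimate for the heat equation [Ha]. Each takes a few lines and is proved below. Passing from a same-time Harnack inequality to a sup bound is an idea familiar from F.-Y. Wang's work [Wa].

## 2. Conventions and standard facts

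On functions, $\Delta=\operatorname{div}\operatorname{grad}$, and $\operatorname{avg}f$ is the mean value of $f$ on $M$. Besides linear algebra and Riemannian calculus, we use three textbook facts about closed manifolds.

- *Hodge theorem.* The number $b_r(M)$ is the dimension of the kernel of $\square=dd^*+d^*d$ on $r$-forms.
- *Heat equation.* For smooth $f$ there is a smooth solution of $\partial_tu=\Delta u$ on $M\times[0,\infty)$ with $u(\cdot,0)=f$. Its mean value is constant in $t$.
- *Maximum principle.* Let $F$ be a smooth function and $X$ a smooth time-dependent vector field. If $(\partial_t-\Delta+X)F\le0$ on $M\times[0,T]$ and $F(\cdot,0)\le0$, then $F\le0$.

We recall the derivation of the Bochner formula in Poor's form. Identify vectors with covectors, and let $e_1,\dots,e_n$ be an orthonormal basis of $V=T_xM$. Write $\epsilon_i$ and $\iota_i$ for exterior and interior multiplication by $e_i$. The Lie algebra $\mathfrak{so}(V)\cong\Lambda^2V$ acts on forms by skew-adjoint derivations. Its standard orthonormal basis acts by
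$$E_{ij}=\epsilon_i\iota_j-\epsilon_j\iota_i\qquad(i<j).$$
The curvature operator is given by $\mathcal R(E_{ij})=R(e_i,e_j)=\nabla^2_{ij}-\nabla^2_{ji}$. Let $\{L_\alpha\}$ be an orthonormal basis of $\mathfrak{so}(V)$ with $\mathcal R(L_\alpha)=\lambda_\alpha L_\alpha$.

From $d=\sum\epsilon_i\nabla_i$, $d^*=-\sum\iota_j\nabla_j$ and $\epsilon_i\iota_j+\iota_j\epsilon_i=\delta_{ij}$ we get $\square=\nabla^*\nabla+W$, where
$$W=-\sum_{i,j}\epsilon_i\iota_jR(e_i,e_j)=-\sum_{i<j}E_{ij}\,\mathcal R(E_{ij})=-\sum_\alpha\lambda_\alpha L_\alpha^2.\tag{1}$$
The last step is a change of orthonormal basis in $\mathfrak{so}(V)$. Hence every form $\omega$ satisfies
$$\tfrac12\Delta|\omega|^2=|\nabla\omega|^2-\langle\square\omega,\omega\rangle+\langle W\omega,\omega\rangle.\tag{2}$$
On $1$-forms, $W=\operatorname{Ric}$.

## 3. The curvature term

**Lemma 1.** *If $1\le p\le n/2$ and $\omega$ has degree $p$ or $n-p$, then*
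$$\langle W\omega,\omega\rangle\ge p\,(\lambda_1+\dots+\lambda_{n-p})\,|\omega|^2.$$

*Proof.* Put $q=n-p$ and assume $|\omega|=1$. In any orthonormal basis of $V$, expand $\omega=\sum_I\omega_Ie_I$ over subsets $I\subset\{1,\dots,n\}$, so that $\sum\omega_I^2=1$.

Say that $I$ *splits* the pair $\{i,j\}$ if it contains exactly one of $i,j$. In that case $E_{ij}e_I=\pm e_{I'}$, where $I'$ is obtained from $I$ by exchanging $i$ and $j$. Otherwise $E_{ij}e_I=0$. Therefore
$$|E_{ij}\omega|^2=\sum_{I\text{ splits }\{i,j\}}\omega_I^2.\tag{3}$$
Either $I$ or its complement has $p$ elements. So **$I$ splits exactly $pq$ pairs in all, and at most $p$ pairs from any family of disjoint pairs.**

Put $w_\alpha=|L_\alpha\omega|^2$. The first count gives
$$\sum_\alpha w_\alpha=\sum_{i<j}|E_{ij}\omega|^2=pq,$$
since both sums are the squared Hilbert–Schmidt norm of the map $L\mapsto L\omega$.

For a fixed $\alpha$, choose the basis of $V$ that puts the skew map $L_\alpha$ in normal form: $L_\alpha=\sum_m\mu_mE_{2m-1,2m}$ with $\sum\mu_m^2=1$. Cauchy–Schwarz and the second count give
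$$w_\alpha\le\sum_m|E_{2m-1,2m}\,\omega|^2\le p.$$

Finally, $\lambda_\alpha-\lambda_q$ is nonpositive for $\alpha\le q$ and nonnegative for $\alpha>q$. So (1) yields
$$\langle W\omega,\omega\rangle=pq\lambda_q+\sum_\alpha(\lambda_\alpha-\lambda_q)w_\alpha\ \ge\ pq\lambda_q+p\sum_{\alpha\le q}(\lambda_\alpha-\lambda_q)=p\sum_{\alpha\le q}\lambda_\alpha.\qquad\blacksquare$$

## 4. A mean value inequality

**Lemma 2.** *Let $k>0$, and suppose that $\operatorname{Ric}\ge-k$ and $\operatorname{diam}M\le D$. Put $s=D\sqrt k$. If $f\ge0$ is smooth and $\Delta f\ge-2kf$, then*
$$\max f\le e^{3s+s^2}\operatorname{avg}f.$$

*Proof.* Adding a positive constant to $f$ preserves the hypothesis, so by taking a limit we may assume $f>0$. Normalize so that $\max f=f(x)=1$.

Let $u$ solve the heat equation with initial value $f$. Since $(\partial_t-\Delta)(e^{-2kt}f)\le0$, the maximum principle gives $e^{-2kt}f\le u\le1$. Thus $h=-\log u$ is smooth and satisfies
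$$h\ge0,\qquad h(x,t)\le2kt,\qquad \partial_th=\Delta h-|\nabla h|^2.$$

We now prove Hamilton's gradient estimate. Let $\mathcal L=\partial_t-\Delta+2\langle\nabla h,\nabla\,\cdot\,\rangle$. The equation for $h$, together with (2) for the $1$-form $dh$, gives
$$\mathcal Lh=|\nabla h|^2,\qquad \mathcal L|\nabla h|^2=-2|\nabla^2h|^2-2\operatorname{Ric}(\nabla h,\nabla h)\le2k|\nabla h|^2.$$
Fix $T>0$ and put $F=t|\nabla h|^2-(1+2kT)h$. Then $F(\cdot,0)\le0$, and for $t\le T$,
$$\mathcal LF\le2k(t-T)|\nabla h|^2\le0.$$
Hence $F(\cdot,T)\le0$, which says that $|\nabla h|^2\le(T^{-1}+2k)\,h$ at time $T$.

So at time $T$ we have $|\nabla\sqrt{h+\delta}|\le\frac12\sqrt{T^{-1}+2k}$ for every $\delta>0$. Integrate along a minimizing geodesic from $x$ to any point $y$, and let $\delta\to0$:
$$\sqrt{h(y,T)}\le\sqrt{2kT}+\tfrac12\operatorname{dist}(x,y)\sqrt{T^{-1}+2k}.\tag{4}$$

The heat equation preserves mean values, so there is a point $y$ with $u(y,T)\le\operatorname{avg}f$. Squaring (4) and using $(a+b)^2\le2a^2+2b^2$, we obtain
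$$-\log\operatorname{avg}f\le h(y,T)\le4kT+\frac{D^2}{2T}+kD^2.$$
For $T=D/(2\sqrt k)$ the right side is $2s+s+s^2$. $\blacksquare$

## 5. Proof of the theorem

Let $\omega$ be a harmonic $r$-form. By (2) and Lemma 1,
$$\tfrac12\Delta|\omega|^2\ge|\nabla\omega|^2+p\sigma|\omega|^2.\tag{5}$$

**(a), (b).** Integrate (5) over $M$. If $\sigma\ge0$, then $\nabla\omega=0$. If $\sigma>0$, then $\omega=0$.

**(c).** Put $N=\binom np=\binom nr$. If $\kappa=0$, harmonic $r$-forms are parallel. They are then determined by their value at one point, so $b_r\le N$.

Let $\kappa<0$ and put $k=-\kappa p(n-p)$, so that $s=D\sqrt k$. The mean of the lowest $n-1$ eigenvalues is at least the mean of the lowest $n-p$. Hence Lemma 1 in degree one gives
$$\operatorname{Ric}\ge\lambda_1+\dots+\lambda_{n-1}\ge(n-1)\kappa\ge-k.$$
By (5), the function $f=|\omega|^2$ satisfies $\Delta f\ge-2kf$. So Lemma 2 gives
$$|\omega(x)|^2\le e^{3s+s^2}\operatorname{avg}|\omega|^2\qquad\text{for all }x\in M.\tag{6}$$

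Give the space of harmonic $r$-forms the inner product $\operatorname{avg}\langle\cdot,\cdot\rangle$, and let $\omega_1,\dots,\omega_{b_r}$ be an orthonormal basis. The evaluation map $\omega\mapsto\omega(x)$ has rank at most $N$. By (6), its squared operator norm is at most $e^{3s+s^2}$. Its squared Hilbert–Schmidt norm therefore satisfies
$$\sum_i|\omega_i(x)|^2\le Ne^{3s+s^2}.$$
Averaging over $x$ gives $b_r\le Ne^{3s+s^2}$.

**(d).** Since $N\le2^{n-1}$, the hypothesis gives
$$s\le\tfrac n2\sqrt{-\kappa D^2}\le2^{-n-2}\le\frac1{8N}.$$
Thus $3s+s^2\le4s\le\frac1{2N}<\log\left(1+\frac1N\right)$. By (c), the integer $b_r$ is less than $N+1$. $\blacksquare$

## 6. Two remarks

Neither remark is needed for the theorem.

**Other bundles.** Let $E$ be a Euclidean vector bundle over $M$ with a metric connection, and let $Q\ge-k$ be a symmetric endomorphism of $E$, where $k>0$. Every solution of $\nabla^*\nabla\psi+Q\psi=0$ satisfies $\Delta|\psi|^2\ge-2k|\psi|^2$. If $\operatorname{Ric}\ge-k$ and $\operatorname{diam}M\le D$, the proof of (c) therefore gives
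$$\dim\ker(\nabla^*\nabla+Q)\le\operatorname{rank}(E)\,\exp\big(3D\sqrt k+kD^2\big).$$
So Lemma 2 can also replace the Sobolev–Moser argument for other Lichnerowicz Laplacians.

**Large $s$.** If one allows volume comparison, the constant $C(n,\kappa D^2)$ can be taken to depend on $n$ alone. For $s\le1$ the exponent in (c) is already at most $4s$. For $s\ge1$, rescale so that $k=1$ and take $T=1$ in (4). Then $h(\cdot,1)<6$ on the ball $B(x,1)$, so
$$\operatorname{avg}f\ge e^{-6}\,\frac{\operatorname{vol}B(x,1)}{\operatorname{vol}M}.$$
Since $\operatorname{Ric}\ge-1$ and $\operatorname{diam}M\le s$, the Bishop–Gromov inequality bounds this volume ratio below by $e^{-c(n)s}$. The exponent $3s+s^2$ may then be replaced by $(6+c(n))s$.
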